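\documentclass[onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Schramm-Loewner contour lines and non-universality in self-affine rough surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a positive roughness exponent does not prevent the contour lines of a surface from being Schramm-Loewner evolution (SLE) curves. For every $\alpha\in(0,1)$ and every sufficiently small $\kappa>0$ we construct a continuous, isotropic, self-affine surface with roughness exponent $\alpha$ whose contours at almost every height are SLE$_\kappa$ loops. The distribution of the contours is equivalent to the conformally invariant SLE loop measure, and the law of their shape can be made arbitrarily close to the exact SLE law in total variation. Their fractal dimension is $1+\kappa/8$, so it is not a function of $\alpha$. Finally we show that crossing probabilities at a threshold height fail to be conformally invariant for every non-degenerate continuous surface, Gaussian or not. A failure of this kind therefore cannot exclude SLE contours.
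\end{abstract}
\maketitle

\section{Introduction}

Iso-height lines are a standard probe of rough surfaces. Kondev and Henley argued that on a Gaussian self-affine surface the fractal dimension of one contour is fixed by the roughness exponent, $D_f=(3-\alpha)/2$ \cite{KH,KHS}. At $\alpha=0$ much more is known: the contour lines of the Gaussian free field (GFF) converge to the conformally invariant curve SLE$_4$ \cite{SS}.

Whether SLE can also occur at $\alpha>0$ has been debated. It was reported for WO$_3$ films and for Kardar-Parisi-Zhang (KPZ) surfaces \cite{WO3,KPZ}. Hosseinabadi, Rajabpour, Movahed and Vaez Allaei \cite{HRMV} then simulated several growth models on four lattices and reached two general conclusions. The first is that the contour exponents depend neither on the lattice nor on the distribution of heights. The second, based on the crossing test of Langlands et al.\ \cite{LPS}, is that the contour lines of a self-affine surface are conformally invariant only when $\alpha=0$. Later numerical studies of Gaussian landscapes and of coastlines also rejected SLE for $\alpha>0$ \cite{Pose,Coast}.

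There is also a geometric obstacle. A continuous surface has uncountably many \emph{disjoint} contour lines. In the familiar one-parameter families of SLE curves, neighboring members touch. This happens for GFF level lines of nearby heights, for flow lines of nearby angles, and for the boundaries of a space-filling SLE at nearby times \cite{WW,IG4}. We know of no earlier continuous function, self-affine or not, whose level lines at almost every height are SLE curves.

Here we construct self-affine surfaces with this property for every $\alpha\in(0,1)$. They show that neither conclusion of Ref.~\cite{HRMV} follows from self-affinity, whatever may be true for the models simulated there. We also prove that the invariance of crossing probabilities tested in Ref.~\cite{HRMV} fails for all non-degenerate continuous surfaces, including ours.

The method is to grow a space-filling SLE while repeatedly resampling its tip, so that the whole boundary advances at once. Resampling the tip is the idea behind the quantum Loewner evolution of Miller and Sheffield \cite{QLE}; see also Ref.~\cite{AM}. There the new tip is drawn given the unexplored quantum surface. We draw it given the hull as a subset of the plane, which keeps the law of the hull unchanged. The outcome is a random counterpart of the deterministic foliations of Viklund and Wang \cite{VW}.

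The paper is arranged as follows. Section II defines the contour statistics and states the known results that we use. Section III contains the main theorem and its proof, followed by the scaling exponents and the crossing test. Section IV summarizes what is and is not established.

\section{Scaling of rough surfaces}

\subsection{Geometrical scaling exponents}

A \emph{surface} is a random continuous function $h:\C\to\mathbb{R}$ with $h(0)=0$. It is \emph{self-affine with roughness exponent} $\alpha$ if
\begin{equation}\label{sa}
h(w+b\,\cdot)-h(w)\ \stackrel{\rm law}{=}\ |b|^{\alpha}h\qquad\text{for all } w\in\C,\ b\in\C\setminus\{0\}.
\end{equation}
This includes isotropy and stationarity of the increments. A \emph{contour} at level $v$ is a connected component of $\{h=v\}$ with more than one point. The statistics of individual contours are contained in the \emph{contour intensity}
\begin{equation}
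\N(A)=\E\int dv\ \#\{\text{contours at level $v$ that belong to }A\}.
\end{equation}

We write $R(\ell)$ for the diameter of a loop $\ell$. The fractal dimension $D_f$, the length distribution exponent $\tau$ and the loop correlation exponent $x_l$ are expected to obey \cite{KH,KHS,HRMV}
\begin{equation}\label{hyper}
D_f(\tau-1)=2-\alpha,\qquad D_f(\tau-3)=2x_l-2 .
\end{equation}
With the conjectured universal value $2x_l=1$, these give $D_f=(3-\alpha)/2$.

For $\kappa<4$ let $\mu_\kappa$ be Zhan's SLE$_\kappa$ loop measure \cite{Zhan}. It is a $\sigma$-finite measure on Jordan curves, invariant under M\"obius maps and covariant under conformal restriction. Its loops have dimension $1+\kappa/8$ \cite{Beffara}. They have a positive and finite Minkowski content $s(\ell)$ in that dimension, which serves as their length.

Equation~(\ref{sa}) forces $\N(bA)=|b|^\alpha\N(A)$, whereas $\mu_\kappa(bA)=\mu_\kappa(A)$. The natural measure to compare with $\N$ is therefore $R^\alpha\mu_\kappa$. Two measures are called \emph{equivalent} if they have the same null sets.

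\subsection{SLE loops and conformal welding}

Put $\gamma=\sqrt\kappa$, $\beta=3\gamma/2$ and $Q=\gamma/2+2/\gamma$. We assume $\gamma<1/324$ throughout, and set
\begin{equation}
\epsilon=12\gamma,\qquad a=1-27\epsilon=1-324\sqrt\kappa .
\end{equation}
The letter $C$ denotes deterministic constants. The sign $\lesssim$ allows an almost surely (a.s.) finite random constant.

Let $\phi$ be the free-boundary GFF on the unit disk $\D$, with law $P$ and covariance $G(z,w)=-\ln|z-w|-\ln|1-z\bar w|$. Identify $\partial\D$ with $\T=\mathbb{R}/\mathbb{Z}$. Let $\nu=e^{\gamma\phi/2}dx$ and $m=e^{\beta\phi/2}dx$ be the boundary chaos measures, normalized to have mean $dx$. Let $\mathcal{A}=e^{\gamma\phi}d^2z$ be the quantum area. Define
\begin{equation}
\Phi(x)=\nu([0,x])/\nu(\T),\qquad \sigma=\Phi_*m .
\end{equation}
Thus $\sigma$ is the measure $m$ seen in the coordinate of normalized quantum length. Subscripts $1,2$ refer to two independent copies. We use three known results.

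\begin{itemize}
\item[a.]\textit{Moments of multiplicative chaos}
\end{itemize}

For an arc $I$ of length $|I|$ and any real $p<4/\gamma^2$ one has \cite{RV}
\begin{equation}\label{mom}
\E\,\nu(I)^p\le C|I|^{p-\gamma^2p(p-1)/4}.
\end{equation}
The same holds for $m$ with $\beta$ in place of $\gamma$. For a ball $B$ of radius $r$ in the bulk, $\E\mathcal{A}(B)^p\le Cr^{2p-\gamma^2p(p-1)/2}$. If the ball is at distance of order $r$ from the free boundary, the extra variance $\ln(1/r)$ gives a further factor $r^{-\gamma^2p^2/2}$.

Take $p=\pm1/\gamma$. Markov's inequality shows that each estimate below fails with probability $O(r^3)$ on a given dyadic arc or square of size $r$. By the Borel-Cantelli lemma, a.s.
\begin{equation}\label{reg}
|I|^{1+4\gamma}\lesssim\nu(I),\,m(I)\lesssim|I|^{1-4\gamma},\qquad
\mathcal{A}\Big(B\big(z,\tfrac{1-|z|}{2}\big)\Big)\lesssim(1-|z|)^{2-4\gamma},\qquad
\mathcal{A}(B(z,r))\gtrsim r^{2+4\gamma}.
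\end{equation}
The last bound is uniform on compact subsets of the bulk. It also holds on compact subsets of $\C\setminus\{0\}$ for a quantum sphere marked at $0$ and $\infty$, whose field is there a GFF plus a continuous function. The first bound gives, for all arcs,
\begin{equation}\label{sig}
|I|^{1+\epsilon}\lesssim\sigma(I)\lesssim|I|^{1-\epsilon}.
\end{equation}

\begin{itemize}
\item[b.]\textit{The SLE loop as a welding}
\end{itemize}

Let $\omega\in\T$. A \emph{welding} of $(\phi_1,\phi_2,\omega)$ is a Jordan curve together with conformal maps $f_1,f_2$ from the inside and the outside of the unit circle onto the inside and the outside of the curve. We require $f_1(0)=0$, $f_1'(0)=1$, $f_2(\infty)=\infty$, and on the circle
\begin{equation}
f_1(x_1)=f_2(x_2)\iff\Phi_2(x_2)=\Phi_1(x_1)+\omega .
\end{equation}

Under $P\otimes P\otimes d\omega$ the welding a.s.\ exists and is unique. Up to rotations and dilations, its law is equivalent to the restriction of $\mu_\kappa$ to loops surrounding $0$. That restriction is the product of the Haar measure on $\C\setminus\{0\}$ and a finite measure on shapes. This is the welding theorem of Refs.~\cite{AHS,ACSW}, in the form given in Refs.~\cite{FS,Fan}.

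\begin{itemize}
\item[c.]\textit{The hull of a space-filling SLE as a welding}
\end{itemize}

Let $\eta$ be whole-plane SLE$_{16/\kappa}$ from $0$ to $\infty$. Since $16/\kappa>8$, it is a continuous space-filling curve. Its law is invariant under $z\mapsto bz$, up to a change of time. We parametrize it by Euclidean area, so that it maps Lebesgue measure in time to area. We write $K_t=\eta([0,t])$, and $K_*$ for the hull at the time when $\eta$ hits $1$.

Ang and Yu \cite{AY}, building on Ref.~\cite{DMS}, describe the sum and the difference of the left and right quantum boundary lengths when the curve is run by quantum area:
\begin{itemize}
\item For $\eta$ on an independent quantum sphere with insertions $Q-\gamma/4$ at $0$ and $\infty$, the sum is an It\^o excursion of Brownian motion.
\item For radial SLE$_{16/\kappa}$ from $1$ to $0$ on an independent Liouville disk of boundary length $L$, the sum is a Brownian motion started at $L$ and stopped at $0$. The field of this disk is $\phi+(Q-\frac\gamma4)G(\cdot,0)+\frac\beta2G(\cdot,1)$, weighted by the inverse of its boundary length and shifted by a constant to have length $L$.
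\end{itemize}
In both cases the difference is an independent Brownian motion. The increments of the pair determine the explored surface by the same rule in both cases, and this rule commutes with time reversal.

We need the following consequence. Restrict the sphere to total quantum area in $[1,2]$, and cut $\eta$ at a point $z$ sampled from the quantum area. Since $\eta$ is independent of $z$, the hull divided by $z$ has the law of $K_*$. By Bismut's decomposition \cite{RY}, the length $L$ of the cut has Lebesgue distribution, and given $L$ the reversed past and the future are independent Brownian motions stopped at $0$. The two sides are therefore independent Liouville disks, glued by quantum length with their marked boundary points identified with $z$. Their common boundary is locally connected, so it is a Jordan curve.

Let $A$ be the total area of the two disks rescaled to boundary length $1$. Integrating over $L$ under the constraint $L^2A\in[1,2]$ produces a weight proportional to $A^{-1/2}$. By Girsanov's theorem, adding $\frac\beta2G(\cdot,x)$ at a uniform point $x$ is the same as sampling $x$ from $m$. So consider the probability measure
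\begin{equation}\label{pointed}
W(\phi_1,\phi_2)\,m_1(dx_1)\,m_2(dx_2)\,P(d\phi_1)P(d\phi_2),\qquad W\propto\frac{A^{-1/2}}{\nu_1(\T)\nu_2(\T)} ,
\end{equation}
and put $\omega=\Phi_2(x_2)-\Phi_1(x_1)$. Then $(\phi_1,\phi_2,\omega)$ has a welding with
\begin{equation}\label{hull}
f_1(\overline\D)/f_1(x_1)\ \stackrel{\rm law}{=}\ K_* .
\end{equation}
Moreover $f_1$ carries a constant multiple of $|z|^{-\gamma(Q-\gamma/4)}\mathcal{A}_1$ to the area measure of the sphere on the hull. All that we use about $W$ is that it is positive, finite and independent of $x_1,x_2$.

\section{Analytical results}

\noindent\textbf{Theorem 1.} \textit{Let $0<\alpha<1$ and $0<\kappa<[(1-\alpha)/324]^2$. There is a self-affine surface $h$ with roughness exponent $\alpha$ such that:}

\textit{(i) $|h(z)-h(w)|\le C|z-w|^\alpha$ for all $z,w$. For every $p>0$, $\E|h(z)-h(w)|^p=C_p|z-w|^{p\alpha}$ with $0<C_p<\infty$.}

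\textit{(ii) A.s., at almost every level all contours are Jordan curves. Their intensity is}
\begin{equation}\label{main}
\N(d\ell)=g(\ell)\,R(\ell)^\alpha\,\mu_\kappa(d\ell),\qquad 0<g\le1,
\end{equation}
\textit{where $g$ is invariant under translations, rotations and dilations.}

\textit{Furthermore, there is a sequence of such surfaces for which the sets $\{g=1\}$ increase to a set of full $\mu_\kappa$-measure.}

\medskip
The proof has three steps. We first show that, given the hull $K_t$, the tip $\eta(t)$ is spread over the whole boundary. We then use this to build one hill with SLE level lines. Last, we assemble hills of all sizes into a self-affine surface.

\subsection{Distribution of the tip}

Disintegrate the law of the hull and its tip at a Lebesgue-typical time:
\begin{equation}
\Pi(dK,dz)=\int_0^\infty dt\ \PP\big(K_t\in dK,\ \eta(t)\in dz\big)=\Pi_0(dK)\,M_K(dz).
\end{equation}
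Since $t$ is the area of $K_t$, the probability measure $M_{K_t}$ is the conditional law of $\eta(t)$ given $K_t$, for almost every $t$.

\medskip
\noindent\textbf{Proposition 2.} \textit{$\Pi_0$-almost every $K$ is a closed Jordan domain. The law of $\partial K$ under $\Pi_0$ is equivalent to $\mu_\kappa$ restricted to loops surrounding $0$. There is a measurable function $0<c(K)\le1$ such that, for $\Pi_0$-almost every $K$,}
\begin{equation}\label{tip}
M_K(B(z,r))\ge c(K)\,r^{2-a}\qquad\text{\it for all }z\in\partial K,\ 0<r\le1 .
\end{equation}

The proof occupies the rest of this subsection. It adapts the Fourier method for slicing product measures \cite{Mattila}.

\begin{itemize}
\item[a.]\textit{Fourier decay}
\end{itemize}

We claim that the Fourier coefficients of $\sigma$ satisfy
\begin{equation}\label{four}
\E|\hat\sigma(k)|^2\le C(1+|k|)^{-1/3}.
\end{equation}
For $x,x'\in\T$ let $I$ be the shorter arc between them and $\rho=|I|$. Girsanov's theorem gives
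\begin{equation}\label{gir}
\E|\hat\sigma(k)|^2\le\iint dx\,dx'\,e^{\beta^2G(x,x')/4}\,\big|\E\, e^{2\pi ik\Psi}\big|,\qquad
\Psi=\frac{\tilde\nu(I)}{\tilde\nu(\T)},\quad \tilde\nu=e^{\gamma\beta[G(\cdot,x)+G(\cdot,x')]/4}\,\nu .
\end{equation}

Let $T(w)=\cos2\pi(w-w_0)$, where $w_0$ is the midpoint of $I$. On the circle $G(w,w')=\sum_{n\ge1}\frac2n\cos2\pi n(w-w')$. Hence $\phi=\sqrt2\,\xi\,T+\phi'$, with $\xi$ a standard normal variable independent of $\phi'$. Fix $\phi'$ and regard $\Psi$ as a function of $\xi$. Then
\begin{equation}
\Psi'(\xi)=\frac{\gamma}{\sqrt2\,\tilde\nu(\T)^2}\int_I\tilde\nu(dw)\int_{\T\setminus I}\tilde\nu(dw')\,[T(w)-T(w')] .
\end{equation}
The integrand is nonnegative. Differentiating once more therefore gives $|\Psi''|\le2\sqrt2\gamma\Psi'\le\Psi'$. The arc $J=\{T\le-1/2\}$ has length $1/3$, and $T\ge0$ on $I$, so
\[
\Psi'\ge\frac{\gamma\,\tilde\nu(I)\tilde\nu(J)}{2\sqrt2\,\tilde\nu(\T)^2}.
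\]
Integrate by parts in $\xi$. There are no boundary terms, since $1/\Psi'$ grows at most exponentially. For $k\neq0$ we obtain
\begin{equation}\label{ibp}
\big|\E\,e^{2\pi ik\Psi}\big|\le\frac1{2\pi|k|}\,\E\,\frac{|\xi|+1}{\Psi'}\le\frac C{|k|}\,\E\,\frac{(|\xi|+1)\,\tilde\nu(\T)^2}{\tilde\nu(I)\,\tilde\nu(J)} .
\end{equation}

Since $G$ is bounded below, $\tilde\nu\ge\nu/C$. Equation~(\ref{mom}) then gives $\|1/\tilde\nu(I)\|_4\le C\rho^{-2}$ and $\|1/\tilde\nu(J)\|_4\le C$. Also, $d\tilde\nu/d\nu\le C\,{\rm dist}(\cdot,\{x,x'\})^{-\gamma\beta}$. Summing Eq.~(\ref{mom}) over dyadic distances to $x$ and $x'$ gives $\|\tilde\nu(\T)\|_8\le C$.

By H\"older's inequality, the right side of Eq.~(\ref{ibp}) is at most $C/(|k|\rho^2)$. The weight in Eq.~(\ref{gir}) is at most $C\rho^{-\beta^2/2}\le C\rho^{-1/3}$. Hence
\[
\E|\hat\sigma(k)|^2\le C\int_0^{1/2}\rho^{-1/3}\min\Big(1,\frac1{|k|\rho^2}\Big)d\rho ,
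\]
which proves Eq.~(\ref{four}).

\begin{itemize}
\item[b.]\textit{Conditioning on the welding}
\end{itemize}

Put $y=\Phi_1(x_1)$ and $y'=\Phi_2(x_2)$. Then $m_1\otimes m_2$ becomes $\sigma_1(dy)\sigma_2(dy')$, and $\omega=y'-y$. We claim that a.s., in the coordinates $(\omega,y)$,
\begin{equation}\label{slice}
\sigma_1\otimes\sigma_2=d\omega\,M^\omega(dy),\qquad M^\omega(I)\gtrsim|I|^{1+25\epsilon}\ \text{ for all arcs }I .
\end{equation}
The bound holds for almost every $\omega$, with a constant that may depend on $\omega$.

Let $\lambda_I$ be the image of $\sigma_1|_I\otimes\sigma_2$ under $(y,y')\mapsto\omega$. Then $|\hat\lambda_I(k)|=|\widehat{\sigma_1|_I}(k)|\,|\hat\sigma_2(k)|$. The Fej\'er kernel obeys $0\le\mathcal F_n(y)\le C\min(n,1/(ny^2))$. The upper bound in Eq.~(\ref{sig}) therefore gives, uniformly in $I$,
\[
\sum_{|k|\le n}|\widehat{\sigma_1|_I}(k)|^2\le2\iint\mathcal F_{2n}(y-y')\,\sigma_1(dy)\sigma_1(dy')\lesssim n^\epsilon .
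\]

Let $\lambda_I^\delta(\omega)=\lambda_I([\omega-\delta,\omega+\delta])/2\delta$. Combining the last bound with Eq.~(\ref{four}) and Parseval's identity, we get
\begin{equation}\label{L2}
\E\big[\|\lambda_I-\lambda_I^\delta\|_{L^2(\T)}^2\,\big|\,\phi_1\big]\lesssim\sum_{n=1,2,4,\dots}n^{\epsilon-1/3}\min(1,n\delta)^2\le C\delta^{1/4}.
\end{equation}
In particular $\lambda_\T$ a.s.\ has a density. This gives the disintegration in Eq.~(\ref{slice}), with $M^\omega(I)=\lambda_I(\omega)$ for all dyadic arcs $I$ and almost every $\omega$.

Now choose $\delta=|I|^{24}$. The lower bound in Eq.~(\ref{sig}) gives, for every $\omega$,
\[
\lambda^\delta_I(\omega)=\frac1{2\delta}\int_I\sigma_2([y+\omega-\delta,y+\omega+\delta])\,\sigma_1(dy)\gtrsim\delta^\epsilon|I|^{1+\epsilon}=|I|^{1+25\epsilon}.
\]
Take $\omega$ uniform and condition on $\phi_1$. By Eq.~(\ref{L2}) and Chebyshev's inequality, the event $|\lambda_I(\omega)-\lambda_I^\delta(\omega)|>|I|^2$ has probability $\lesssim|I|^2$. This is summable over all dyadic arcs, so the event occurs for only finitely many of them. Since $1+25\epsilon<2$, the bound in Eq.~(\ref{slice}) holds for all short dyadic arcs, and hence for all arcs.

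In particular $0<M^\omega(\T)<\infty$. The law of $(\phi_1,\phi_2,\omega)$ under the measure (\ref{pointed}) is thus equivalent to $P\otimes P\otimes d\omega$. So the welding in Eq.~(\ref{hull}) is the unique welding of Sec.~II\,B\,b, and it is a function of $(\phi_1,\phi_2,\omega)$ alone.

\begin{itemize}
\item[c.]\textit{Return to the plane}
\end{itemize}

We bound $f_1'$ by comparing quantum areas, a standard device in the mating of trees \cite{DMS}. Let $|z|\ge1/2$ and $\rho=1-|z|$. By Koebe's theorem, $f_1(B(z,\rho/2))$ contains a ball of radius $\rho|f_1'(z)|/8$. These balls stay in a compact subset of $\C\setminus\{0\}$. The two area bounds in Eq.~(\ref{reg}) give
\[
(\rho|f_1'(z)|)^{2+4\gamma}\lesssim\rho^{2-4\gamma}.
\]
Hence $|f_1'(z)|\lesssim\rho^{-4\gamma}$, and $f_1$ is H\"older continuous on $\overline\D$ with exponent $1-4\gamma$.

By Eq.~(\ref{reg}), $\Phi_1^{-1}$ is H\"older with exponent $1/(1+4\gamma)$. The parametrization $\zeta=f_1\circ\Phi_1^{-1}$ of the loop is thus H\"older with exponent $1/(1+\epsilon)$. For $z$ on the loop and $r\le1$, the set $\zeta^{-1}(B(z,r))$ contains an arc of length $\gtrsim r^{1+\epsilon}$. Therefore
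\begin{equation}\label{euc}
M^\omega\big(\zeta^{-1}(B(z,r))\big)\gtrsim r^{(1+\epsilon)(1+25\epsilon)}\ge r^{1+27\epsilon}=r^{2-a}.
\end{equation}

Since $\eta$ maps time to area, $\Pi=\int d^2z\,{\rm Law}(zK_*,z)$. Use Eq.~(\ref{hull}) and substitute $z=b\,\zeta(y)$. This shows that $\Pi$ is the image of
\[
d^2b\ W\,P(d\phi_1)P(d\phi_2)\,d\omega\ |\zeta(y)|^2M^\omega(dy)
\]
under $K=bf_1(\overline\D)$, $z=b\,\zeta(y)$. The set $K$ does not depend on $y$, and $|\zeta|$ is bounded above and below on each loop. The statements about $\Pi_0$ now follow from Sec.~II\,B\,b.

Given $(b,\phi_1,\phi_2,\omega)$, the law of the tip satisfies Eq.~(\ref{tip}) with some constant $c'\in(0,1]$, by Eq.~(\ref{euc}). The measure $M_K$ is the average of these laws given $K$. So Eq.~(\ref{tip}) holds with $c(K)$ equal to the conditional mean of $c'$. This proves Proposition 2. $\square$

\subsection{A hill with SLE level lines}

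\noindent\textbf{Theorem 3.} \textit{There is a random function $u:\C\to[0,4]$, maximal at $0$ and zero outside $\D$, such that}
\[
|u(z)-u(w)|\le9\pi|z-w|^a .
\]
\textit{A.s., for almost every $v\in(0,u(0))$, the set $\{u=v\}$ is a Jordan curve. The intensity of these curves is $q(\ell)\mu_\kappa(d\ell)$, where $q>0$ exactly on the loops in $\D$ that surround $0$. For any measurable $0<\psi\le1$, there is such a function with $\psi q$ in place of $q$.}

\begin{itemize}
\item[a.]\textit{Resampling the tip}
\end{itemize}

From now on set $c(K)=0$ unless $K\subset\D$. Fix $n$, let $U$ be uniform on $[0,1]$, and put $t_j=(j+U)/n$. Run $\eta$ until time $t_0$. Suppose the hull at time $t_j$ is $K^j$. Given the whole history, sample the evolution of hull and tip on $[t_j,t_{j+1}]$ from its original conditional law given only $K_{t_j}=K^j$.

By induction, given $U$, each piece has the same law as the corresponding piece of the original process. The hulls $K^j$ increase. The $j$th piece maps time to area on $K^{j+1}\setminus K^j$. Its starting point $z_j$ has conditional law $M_{K^j}$ given the history.

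Define the random measure
\begin{equation}
\Lambda_n=\frac1n\sum_{0\le j<4n}c(K^j)\,\delta_{K^j}.
\end{equation}
It lives on the compact space of nonempty compact subsets of $\overline\D$, with the Hausdorff metric. Its mass is at most $4$. A hull inside $\D$ has area less than $4$, so averaging over $U$ gives exactly $\E\Lambda_n=c\,\Pi_0$.

\begin{itemize}
\item[b.]\textit{The boundary cannot stay long in a ball}
\end{itemize}

For an open ball $B(z,r)$ with $r\le1$, let $O(z,r)$ be the set of $K$ whose boundary meets the ball. Equivalently, $K$ meets the ball and does not contain it. So $O(z,r)$ is open.

Take a continuous function $0\le\chi\le1$, equal to $1$ on $B(z,2r)$ and supported in $B(z,3r)$. By Eq.~(\ref{tip}),
\begin{equation}\label{stay}
r^{2-a}\Lambda_n(O(z,r))\le\frac1n\sum_{j<4n}\int\chi\,dM_{K^j}.
\end{equation}
The terms $\chi(z_j)-\int\chi\,dM_{K^j}$ are bounded martingale differences. The right side of Eq.~(\ref{stay}) therefore differs from $n^{-1}\sum_j\chi(z_j)$ by $O(n^{-1/2})$ in $L^2$.

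In turn, $n^{-1}\sum_j\chi(z_j)$ is close to the time integral of $\chi$ along all the pieces. Each piece has its original law, so the mean error is at most
\[
4\,\E\sup\big\{|\chi(\eta(t))-\chi(\eta(t'))|:\ t,t'\le5,\ |t-t'|\le1/n\big\},
\]
which tends to $0$. The pieces fill disjoint regions, so the time integral is at most $\int\chi\,d^2z\le9\pi r^2$. We conclude that $\Lambda_n(O(z,r))\le9\pi r^a+o(1)$ in probability.

By compactness, $\Lambda_n$ converges in law along a subsequence to a random measure $\Lambda$ of mass at most $4$, and $\E\Lambda=c\,\Pi_0$. The mass of an open set is lower semicontinuous. So a.s.
\begin{equation}\label{Lam}
\Lambda(O(z,r))\le9\pi r^a .
\end{equation}
This holds first for rational balls, and then for all balls by exhaustion; it is trivial for $r>1$.

The pairs $(K,K')$ in which neither set contains the other also form an open set. This set has no mass under $\Lambda_n\otimes\Lambda_n$, hence none under $\Lambda\otimes\Lambda$. So $\Lambda$ is carried by a nested family of closed Jordan domains in $\D$ that contain $0$.

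\begin{itemize}
\item[c.]\textit{Level sets}
\end{itemize}

Define
\begin{equation}
u(z)=\Lambda\{K:z\in K\},\qquad V(K)=\Lambda\{K':K'\supset K\}.
\end{equation}
If $K$ contains exactly one of $z,w$, then $K\in O(z,r)$ for all $r>|z-w|$. The H\"older bound thus follows from Eq.~(\ref{Lam}).

Letting $r\to0$ in Eq.~(\ref{Lam}) gives $\Lambda\{K':z\in\partial K'\}=0$ for \emph{every} $z$. In particular $\Lambda$ has no atoms. Nested Jordan domains are strictly ordered by their areas, so $V$ maps $\Lambda$ to Lebesgue measure on $[0,u(0)]$.

Let $K$ belong to the nested family. Then $u\ge V(K)$ on $K$, and $u\le V(K)$ outside $K$. By continuity $u=V(K)$ on $\partial K$. If $u(z)=V(K)$ at some $z\notin\partial K$, then $z$ is a local extremum of $u$. A function on the plane has only countably many local extreme values, since each is its maximum or minimum over a rational ball. Hence $\{u=V(K)\}=\partial K$ for $\Lambda$-almost every $K$.

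The intensity of the level curves is therefore the law of $\partial K$ under $c\,\Pi_0$. By Proposition 2 it has the stated form. The same argument applies to $\psi(\partial K)\Lambda(dK)$, which also satisfies Eq.~(\ref{Lam}). This proves Theorem 3. $\square$

\subsection{The surface and its scaling exponents}

\begin{itemize}
\item[a.]\textit{Terraces}
\end{itemize}

Adding hills with overlapping slopes would change their level lines. We therefore first cut the hill into flat terraces, on which smaller hills can stand.

The hypothesis of Theorem 1 says that $\alpha<a$. Choose $\theta\in(\alpha/a,1)$. Let $\mathcal C$ be the symmetric Cantor set of dimension $\theta$ in $[0,1]$, repeated periodically. Let $S$ be its devil's staircase, with $S(v+1)=S(v)+1$. With a new independent uniform variable $U\in[0,1]$, put
\begin{equation}
F(z)=S(u(z)+U)-S(U),\qquad Z=\{z:u(z)+U\in\mathcal C\}.
\end{equation}
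Then $0\le F\le4$, $F$ vanishes outside $\D$, and $|F(z)-F(w)|\le C|z-w|^{a\theta}$. A.s.\ $Z$ is a compact subset of $\D$. Off $Z$ the function $F$ is locally constant and takes countably many \emph{terrace values}.

If $z$ is within distance $r\le1$ of $Z$, then $u(z)+U$ is within $9\pi r^a$ of $\mathcal C$. This has probability at most $Cr^{a(1-\theta)}$, so
\begin{equation}\label{thin}
\E\,{\rm Area}\{z:{\rm dist}(z,Z)\le r\}\le Cr^{a(1-\theta)} .
\end{equation}

Call a level of $F$ \emph{regular} if its level set is a Jordan curve contained in $Z$. Lebesgue measure on the levels of $F$ corresponds to the measure $dS(v+U)$ on the levels $v$ of $u$. This measure is carried by those $v$ for which $v+U$ lies in $\mathcal C$ and is not the end of a gap. For such $v$ the two level sets coincide and lie in $Z$. The average of $dS(v+U)$ over $U$ is $dv$. Hence a.s.\ almost every level in $[0,\max F]$ is regular, and the regular curves again have intensity $q\mu_\kappa$.

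\begin{itemize}
\item[b.]\textit{Roughness exponent}
\end{itemize}

Take a Poisson process of pairs $(x_i,b_i)\in\C\times(\C\setminus\{0\})$ with intensity $d^2x\,d^2b/|b|^4$. Attach to each pair an independent copy $(F^{(i)},Z^{(i)})$ of $(F,Z)$, and put
\[
F_i(z)=|b_i|^\alpha F^{(i)}\Big(\frac{z-x_i}{b_i}\Big),\qquad Z_i=x_i+b_iZ^{(i)},\qquad D_i=x_i+b_i\overline\D .
\]

We thin this process by a hard-core rule of Mat\'ern type. Discard $i$ if there is a $j$, discarded or not, such that either
\begin{itemize}
\item $|b_i|<|b_j|\le2|b_i|$ and $D_i$ meets $D_j$, or
\item $|b_j|>2|b_i|$ and $D_i$ meets $Z_j$.
\end{itemize}
By scaling, the mean number of such $j$ does not depend on the data of $i$. By Eq.~(\ref{thin}) it is at most $C+C\int_2^\infty r^{-1-a(1-\theta)}dr<\infty$. So each hill is kept with the same probability $p_0>0$. The same integral shows that any bounded set meets $Z_j$ for only finitely many $j$ with $|b_j|>1$.

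From now on indices refer to kept hills. Define
\begin{equation}
h(z)=\sum_i\,[F_i(z)-F_i(0)] .
\end{equation}
For each $n\in\mathbb Z$, the disks $D_i$ with $2^n\le|b_i|<2^{n+1}$ are disjoint. At most two of them contribute to $h(z)-h(w)$. Since $0<\alpha<a\theta$,
\[
|h(z)-h(w)|\le C\sum_{n\in\mathbb Z}2^{n\alpha}\min\big(1,(2^{-n}|z-w|)^{a\theta}\big)\le C|z-w|^\alpha .
\]
The Poisson intensity and the thinning rule are invariant under $z\mapsto w+bz$, so Eq.~(\ref{sa}) holds. We show next that $\N\ne0$, so that $h$ is not identically zero. Part (i) of Theorem 1 then follows.

\begin{itemize}
\item[c.]\textit{Contour lines}
\end{itemize}

If $|b_i|<|b_j|$, then $D_i\cap Z_j=\emptyset$. So $F_j$ is constant on $D_i$, and $F_i$ vanishes on $Z_j$. It follows that the sets $Z_i$ are disjoint, and that $h=h_i+F_i$ on $Z_i$ for some constant $h_i$. Let $\ell$ be a contour of $h$ at level $v$. There are two cases.

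Suppose first that $\ell$ meets no $Z_i$. Then every $F_i$ is constant on $\ell$, and the constant is zero if $2|b_i|<R(\ell)$. Fix $z\in\ell$. For some integer $n$, no $Z_i$ with $|b_i|>n$ meets the segment $[0,z]$. Hence
\[
v=\sum_{|b_i|\le n}F_i(z)-\sum_{|b_i|\le n}F_i(0),
\]
and the first sum is a finite sum of terrace values. Only countably many levels $v$ have this form.

Suppose next that $\ell$ meets some $Z_i$. Outside a null set of $v$, the level $v-h_i$ of $F_i$ is then regular. On every other regular level curve of $F_i$ we have $h\neq v$. So the interval $F_i(\ell)$ omits a dense subset of $[0,\max F_i]$ and must be a single point. Thus $\ell$ is exactly the Jordan curve $\{F_i=v-h_i\}$. The same argument shows that every regular level curve of every $F_i$ is a contour of $h$.

At almost every level, the contours of $h$ are therefore precisely the regular level curves of the kept hills. The Mecke formula and the invariance of $\mu_\kappa$ give
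\begin{equation}\label{mecke}
\N(d\ell)=p_0\,g_0(\ell)R(\ell)^\alpha\mu_\kappa(d\ell),\qquad
g_0(\ell)=R(\ell)^{-\alpha}\int d^2x\,d^2b\,|b|^{\alpha-4}\,q\Big(\frac{\ell-x}{b}\Big).
\end{equation}
The function $g_0$ is positive and invariant under translations, rotations and dilations.

Locate each loop by the center of its smallest enclosing disk. Integrating over $x$ and $b$, the number of contours with $R>r$, per unit area and unit height, is
\begin{equation}\label{count}
\frac{2\pi p_0}{2-\alpha}\;r^{\alpha-2}\int R^{2-\alpha}q\,d\mu_\kappa .
\end{equation}
This is finite, because $\int q\,d\mu_\kappa\le4$ and $R\le2$ wherever $q>0$. So $g_0$ is finite almost everywhere.

Finally, repeat the construction with $\psi=\min(1,1/(ng_0))$ in Theorem 3. Since $\psi$ is invariant under similarities, this replaces $g_0$ by $\min(g_0,1/n)$, and $p_0$ by some $p_n>0$. Multiplying $h$ by $n/p_n$ gives Eq.~(\ref{main}) with $g=\min(ng_0,1)$. As $n\to\infty$, the sets $\{g=1\}$ increase to a set of full measure. This proves Theorem 1. $\square$

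\begin{itemize}
\item[d.]\textit{Scaling relations}
\end{itemize}

By Eq.~(\ref{main}), the contours have dimension $1+\kappa/8$. We may replace $q$ by $q/(1+s^2)$ at the outset, where $s$ is the length of the loop. The computation leading to Eq.~(\ref{count}), with $s^{1/D_f}$ in place of $R$, then shows that the number of contours longer than $s$ is a finite constant times $s^{-(2-\alpha)/D_f}$. Hence
\begin{equation}
D_f=1+\frac\kappa8,\qquad \tau=1+\frac{2-\alpha}{1+\kappa/8}.
\end{equation}

The first relation in Eq.~(\ref{hyper}) thus holds exactly. The second cannot hold with $2x_l=1$, since it requires $2x_l=2-\alpha-\kappa/4>1$. At each fixed $\alpha$, the exponents $D_f$ and $\tau$ vary continuously with $\kappa$.

Some restriction on $\kappa$ is unavoidable as $\alpha\to1$. For an $\alpha$-H\"older function, each of the $r^{-2}$ squares of side $r$ in a unit square meets an interval of levels of length $O(r^\alpha)$. Almost every level set therefore has dimension at most $2-\alpha$, which forces $\kappa\le8(1-\alpha)$.

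\subsection{Conformal invariance test}

By Eq.~(\ref{main}), every almost sure property of SLE$_\kappa$ loops holds for all contours of $h$ at almost every level. There is also a statement about laws. Sample a contour that surrounds a given point and has $1\le R\le2$, with the weight $R^{-\alpha}$ that removes the size bias. The measure $\mu_\kappa$ is finite on this set of loops. So along the sequence in Theorem 1, the law of the sample converges in total variation to the exact SLE law.

Crossing probabilities behave differently. Let $h_c$ be any threshold, possibly random, for example the mean height plus $\delta$ standard deviations as in Ref.~\cite{HRMV}. For a rectangle $\mathcal R$ with two marked opposite sides, let $\pi_h(\mathcal R)$ be the probability that $\{h>h_c\}$ connects these sides within $\mathcal R$. Conformal invariance would make $\pi_h$ a function of the aspect ratio only.

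\medskip
\noindent\textbf{Proposition 4.} \textit{Let $h$ be any random continuous function on a convex planar domain. Suppose that $\PP(h(z_0)=h_c)=0$ for some point $z_0$, and that $h-h_c$ takes both signs with positive probability. Then $\pi_h$ is not a function of the aspect ratio only.}

\medskip
\textit{Proof.} Suppose that it is. Shrinking a rectangle to $z_0$ shows, by continuity of $h$, that $\pi_h(\mathcal R)=p_*:=\PP(h(z_0)>h_c)$ for every $\mathcal R$.

Now let thin rectangles decrease to a segment $\Sigma=[z_0,z]$. If $\max_\Sigma h>h_c$, they are eventually crossed the short way. If infinitely many are crossed the long way, then $\min_\Sigma h\ge h_c$. By Fatou's lemma,
\[
\PP(\max_\Sigma h>h_c)\le p_*\le\PP(\min_\Sigma h\ge h_c).
\]
Up to null sets, $\{\min_\Sigma h\ge h_c\}\subset\{h(z_0)>h_c\}\subset\{\max_\Sigma h>h_c\}$. So these three events coincide a.s. Letting $z$ range over a countable dense set, we find that a.s.\ either $h\ge h_c$ everywhere or $h\le h_c$ everywhere. This contradicts the hypothesis. $\square$

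\medskip
This elementary argument covers fractional Brownian surfaces with any positive Hurst exponent, and any non-degenerate continuous scaling limit of a growth model. It does not compute the difference between squares and rhombi measured in Ref.~\cite{HRMV}, but it proves that the hypothesis tested there is false. It applies equally to the surfaces of Theorem 1, whose contours are SLE loops.

\section{Conclusion}

For every roughness exponent $\alpha\in(0,1)$ we constructed continuous, isotropic, self-affine surfaces whose contours are SLE$_\kappa$ loops, and whose height differences have all moments scaling with the single exponent $\alpha$. Positive roughness therefore does not exclude SLE, and $\alpha$ does not determine $D_f$ or $\tau$. We also showed that crossing probabilities lose conformal invariance as soon as the surface is continuous, so this loss does not decide whether individual contours are SLE.

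The results have three limits. Theorem 1 concerns the statistics of individual contours, and we do not claim conformal invariance of their joint law. The surfaces are built for the purpose and do not come from a local growth rule. The range of $\kappa$ is very small; the constant $324$ has not been optimized. In particular, we do not settle whether a continuous surface can have SLE contours with $\kappa=8/3$ or $\kappa=3$, the values reported in Refs.~\cite{KPZ,WO3}.

\end{document}
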